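# Equations of motion and frictionless coarsening of strongly interacting ferromagnetic domains in a shaken optical lattice

Claude

*Autonomous unpublished manuscript*

**A Bose condensate in a double-well band forms ferromagnetic domains, each occupying one of the two band minima. Sharp domain walls have been imaged in shaken optical lattices, and their static structure is understood. Here we derive the law of motion of any number of planar walls from the strongly interacting Gross–Pitaevskii equation, and we prove that it becomes exact in a large sample. Each wall moves at a Josephson velocity, and its inertia grows with the size of the domains. In a flat box, every pattern of $N$ walls with nonzero kinetic energy drives one of its domains to collapse, with no dissipation, in a time at most proportional to $NL^{3/2}$ for a sample of length $L$. In a parabolic trap, a wall released off center is expelled on the same $L^{3/2}$ scale. The magnetization of a strongly interacting sample is therefore conserved over many periods of sound, but not indefinitely.**

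Parker, Ha and Chin created a band with minima at $\pm k^*$ by shaking an optical lattice, and observed a ferromagnetic transition and domains with sharp boundaries [1]. They described the condensate by two modes with fixed populations. Once domains had formed, they reasoned, the trap could not carry atoms over the barrier between the minima, so the magnetization would stay constant.

Later experiments measured the scaling of domain formation [2] and drove walls with a density-dependent gauge field [3]. Liu, Clark and Chin computed the static walls and found that at strong coupling they are kinks in the phase gradient, with nearly uniform density [4]. The closest work on their dynamics is by Chou and Sau [5]. Using a theory of the phase alone, they argued that a single wall cannot move freely and that it perfectly reflects long-wavelength phonons. To our knowledge, closed nonlinear equations for many walls have not been obtained, and no law of wall motion has been proved for this system.

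Our starting point is the quartic model of the double well [4], for a condensate that varies only along the lattice. In the units given in Methods,

$$i\psi_t=D^2\psi+\gamma\left(|\psi|^2-\rho(x/L)\right)\psi,\qquad D=\partial_x^2+1,\qquad 0<x<L. \tag{1}$$

Here $\gamma$ is the ratio of interaction energy to barrier height, and the smooth function $\rho>0$ is the equilibrium density profile. The conserved energy is

$$E=K+U,\qquad K=\int|D\psi|^2dx,\qquad U=\frac\gamma2\int(|\psi|^2-\rho)^2dx .$$

Write $\psi=ae^{i\theta}$, so that $p=\theta_x$ is the local spin. We rescale position, time and excess density as

$$y=x/L,\qquad \tau=\sqrt\gamma\,t/L^{3/2},\qquad \eta=\sqrt{\gamma L}\,(|\psi|^2-\rho).$$

A domain pattern consists of walls $0=X_0<X_1<\dots<X_N<X_{N+1}=1$, with $N\ge1$. Domain $i$ is the interval $I_i=(X_i,X_{i+1})$, with length $\ell_i$ and spin $s_i=(-1)^is_0=\pm1$. Let $s^X(y)=s_i$ on $I_i$. Give each wall a momentum $P_j$, with $P_0=P_{N+1}=0$, and define

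$$H=\sum_{i=0}^{N}\frac{(P_i+P_{i+1})^2}{8(X_{i+1}-X_i)}+\sum_{j=1}^N\sigma(X_j), \tag{2}$$

where $\sigma$ is the wall tension. In terms of $u_i=s_i(P_i+P_{i+1})/2\ell_i$, Hamilton's equations are

$$\dot X_j=\tfrac12s_j(u_j-u_{j-1}),\qquad \dot P_j=\tfrac12(u_{j-1}^2-u_j^2)-\sigma_y(X_j). \tag{3}$$

Let $\hat\eta(y)=u_i$ on $I_i$. Then $\int\hat\eta\,dy=0$, and the first sum in (2) equals $W=\frac12\int\hat\eta^2dy$. We consider $L\to\infty$ in two regimes.

- **(A) Flat box.** Here $\rho=1$, the coupling $\gamma\ge\gamma_0$ is fixed, and $\sigma$ is a constant $\sigma_\gamma$ (see Methods). The threshold $\gamma_0$ depends only on $N$ and an upper bound for $W$.
- **(B) Trap.** Here $\rho$ is arbitrary, $\gamma\to\infty$ at any rate, and $\sigma=8\rho/3$.

**Theorem 1 (law of motion).** *Let $(X,P)$ solve (3) for $0\le\tau\le T$, with all $\ell_i>0$. In regime (A) or (B), suppose that solutions of (1) satisfy, at $\tau=0$,*

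$$p\to s^X\ \text{in }L^2(0,1),\qquad \eta\to\hat\eta\ \text{weakly in }L^2(0,1),\qquad E\to H. \tag{4}$$

*Then (4) holds at every $\tau\in[0,T]$, and the first limit is uniform in $\tau$.*

Initial states satisfying (4) exist for every $(X,P)$ (see Methods). The number $u_i$ measures the shift $\mu_i$ of the chemical potential in domain $i$. In laboratory units, the first equation in (3) says that a wall moves at speed $|\mu_j-\mu_{j-1}|/2\hbar k^*$. This is a Josephson relation, like the one between voltage and wall velocity in superconducting bilayers [6]. Atoms change spin as the wall passes through them. To move a wall, entire domains must be compressed, which is the origin of its large inertia.

To see what these equations imply for a domain pattern, consider the flat box, where they do not depend on $\gamma$. In damped one-dimensional models, well separated walls drift at exponentially small speeds [7,8]. Here any fixed kinetic energy leads to collapse in polynomial time.

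**Theorem 2 (frictionless coarsening).** *If $\sigma$ is constant and $W>0$, the solution of (3) ends at a time*

$$\tau_c\le 120N/\sqrt{2W},$$

*and $\min_i\ell_i\to0$ as $\tau\to\tau_c$. Hence, in the setting of Theorem 1(A), for every $\epsilon>0$ and all large $L$, some domain of the condensate becomes shorter than $\epsilon L$ before $t=120NL^{3/2}/\sqrt{2\gamma W}$.*

The power $L^{3/2}$ cannot be lowered, since Theorem 1 also shows that the pattern is unchanged at times $t\ll L^{3/2}/\sqrt\gamma$.

A trap sets walls in motion even when they start from rest. Take $\rho=1-b(2y-1)^2$ with $0<b<1$, and release one wall from rest at $z=2X_1-1=z_0>0$. Conservation of $H=P_1^2/[8X_1(1-X_1)]+8\rho(X_1)/3$ gives

$$(1-z^2)\dot z^2=\tfrac{64}{3}b\,(z^2-z_0^2).$$

In laboratory units the wall therefore reaches the edge at

$$t_c=\frac1\Gamma\int_{z_0}^1\sqrt{\frac{1-z^2}{z^2-z_0^2}}\,dz,\qquad \Gamma^2=\frac{64\,b\,\mu\Delta}{3\hbar^2L^3}, \tag{5}$$

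where $\Delta$ is the barrier height, $\mu=\gamma\Delta$, and $L$ is still measured in units of $1/k^*$. For small $z_0$, $\Gamma t_c\simeq\ln(4/z_0)-1$. The magnetization per atom has magnitude $(z-bz^3/3)/(1-b/3)$, so it grows from nearly zero to saturation.

For orientation, take $\mu/k_B=20$ nK and $k^*=1.8\ \mu\mathrm{m}^{-1}$ from Ref. [1], and assume $\Delta/k_B=2$ nK, a length of $40\ \mu$m and $b\approx1$. Then $1/\Gamma\approx0.16$ s, comparable to the hold times used there. This estimate extrapolates an asymptotic formula and is not a fit to data.

The same analysis controls the faster motion of sound. Let $t'=\sqrt\gamma\,t/L$, and let $q=\sqrt L\,(p-s_i)$ inside domain $i$. The next result derives the reflection predicted in Ref. [5] from the full nonlinear equation.

**Theorem 3 (walls are mirrors).** *Let $L\to\infty$ with $\gamma\ge\gamma_0(N,\rho)$. Suppose that initially $p\to s^X$ in $L^2$, that $E\le\frac83\sum_j\rho(X_j)+\frac12\min\rho$, and that $\eta$ and $q$ converge weakly on compact subsets of each domain. Then at every fixed $t'$ they converge, in the same sense, to the solution of*

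$$\eta_{t'}=-8(\rho q)_y,\qquad q_{t'}=-\eta_y,\qquad q=0\ \text{at both ends of each domain}.$$

Each domain is thus a closed acoustic cavity, although the density in a wall is almost the same as in the bulk.

To summarize, the motion of strongly interacting domains reduces to the Hamiltonian (2), which determines both when the magnetization is conserved and how it changes. The proofs are given in the Supplement. They concern planar solutions of a mean-field equation with a static band, and they stop at the first collapse of a domain. We have not computed $\gamma_0$. Bending of walls, thermal damping and the density-wave walls found at weak coupling [4] lie outside these results.

## Methods

### Field equation

The dispersion is $\Delta(k^2/k^{*2}-1)^2$. We measure length in $1/k^*$, time in $\hbar/\Delta$ and density in a reference value $n_0$. For contact coupling $g$ and potential $V$, we have $\mu=gn_0$ and $\rho=1-V/\mu$.

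The ends are free, meaning that $D^2$ is the self-adjoint operator associated with the form $K$ on $H^2(0,L)$. The nonlinearity is locally Lipschitz on $H^2$, and energy and atom number are conserved. Solutions therefore exist for all time and depend continuously on their data. We differentiate in time for data in the operator domain. The time-integrated identities extend to all $H^2$ data by continuity.

### Wall tension and initial states

We define $\sigma_\gamma$ as the infimum of $E$ on the whole line, with $\rho=1$, over fields equal to $e^{\pm ix+i\theta_\pm}$ for large $\pm x$. Truncating the profile $a=1$, $p=\tanh x$ shows that $\sigma_\gamma\le8/3$.

To obtain (4) in regime (B), join the profiles $p=\pm\tanh(x-LX_j)$ and set $a^2=\rho+\hat\eta/\sqrt{\gamma L}$, with its steps smoothed over unit length. In regime (A), join walls of width $o(L)$ and energy $\sigma_\gamma+o(1)$, and multiply by the smoothed factor $(1+\hat\eta/\sqrt{\gamma L})^{1/2}$. In both cases, direct substitution gives $E\to H$.

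---

# Supplement

We combine balance laws with a bound on the energy not accounted for by $H$. This strategy comes from derivations of point-vortex dynamics [9,10] and of motion under a strong constraining force [11]. The lower bound on wall energy is the Modica–Mortola argument, as used in Ref. [12].

A prime denotes $\partial_x$, a dot denotes $\partial_\tau$, and $n=a^2$. The norms $\|\cdot\|$ and $\|\cdot\|_y$ are those of $L^2(dx)$ and $L^2(dy)$. Throughout, $E$ is bounded by a fixed constant and $\gamma\ge\gamma_0\ge1$. Constants $C$ are independent of $L$ and $\gamma$, and $o(1)$ terms are uniform in time.

## Bounds from the energy

**Lemma 1.** *For $\gamma_0$ large enough, $\psi$ has no zeros, and $a$, $1/a$, $a'$ and $p$ are bounded. For every interval $I$ of length at least one and every smooth function $m$,*

$$\int_I\left[a'^2+a''^2+(1-p^2)^2+p'^2\right]dx\le C\int_I\left[|D\psi|^2+(a-m)^2+m'^2+m''^2\right]dx. \tag{S1}$$

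*The left side is bounded on $[0,L]$. With $\kappa=\gamma^{-1/8}+L^{-1/2}$, we have $\|a'\|+\|a'\|_\infty+\|n-\rho\|_\infty\le C\kappa$, and on any interval*

$$\int_I|D\psi|^2dx=\int_I\left\{a''^2+\rho\left[(1-p^2)^2+p'^2\right]\right\}dx+O(\kappa). \tag{S2}$$

*Proof.* On each unit interval, $\|\psi\|_{H^2}\le C(\|D\psi\|+\|\psi\|)\le C$. Hence $\psi$ and $\psi'$ are bounded and $n-\rho$ is uniformly Lipschitz. Since $\|n-\rho\|^2\le C/\gamma$, it follows that $\|n-\rho\|_\infty\le C\gamma^{-1/3}$. This proves the first claim.

From $e^{-i\theta}D\psi=a''+a(1-p^2)+i(2a'p+ap')$ we obtain

$$|D\psi|^2=a''^2+a^2\left[(1-p^2)^2+p'^2\right]+\left[2aa'(1-p^2)\right]'+8aa'pp'+(6p^2-2)a'^2 .$$

For any $\epsilon>0$, the integral over $I$ of the last three terms is bounded by

$$\epsilon\left(\|1-p^2\|^2+\|p'\|^2\right)+C_\epsilon\left(\|a'\|^2+\|a'\|_\infty^2\right).$$

Apply the interpolation inequality $\|w'\|^2+\|w'\|_\infty^2\le\epsilon'\|w''\|^2+C_{\epsilon'}\|w\|^2$ to $w=a-m$. Choosing first $\epsilon$ and then $\epsilon'$ small gives (S1).

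For $m=\sqrt\rho$, the right side of (S1) is bounded. Then $\|w\|\le C\gamma^{-1/2}$ and $\|w''\|\le C$, so interpolation gives $\|w'\|\le C\gamma^{-1/4}$ and $\|w'\|_\infty\le C\gamma^{-1/8}$. Inserting these bounds in the identity gives (S2). ∎

## Locating the walls

Fix a reference pattern $X^\circ$, with spin profile $s^\circ$, whose domains all have length at least $8d$. Call a field *admissible* if

$$\|p-s^\circ\|_y^2\le d/2,\qquad K\le\tfrac83\sum_j\rho(X_j^\circ)+\min\rho . \tag{S3}$$

**Lemma 2.** *Let $d$ be small and $\gamma_0$ large, independently of each other, and let $L$ be large. For an admissible field there are points $X_j$ with $|X_j-X_j^\circ|\le d$ such that*

$$|p-s^X|\le2|1-p^2|\quad\text{everywhere}.$$

*In particular, $\|p-s^X\|_y\le CL^{-1/2}$.*

*Proof.* The set where $|1-p^2|>L^{-1/4}$ has $y$-measure $O(L^{-1/2})$. The set where $ps^\circ\le0$ has measure at most $d/2$. So on each side of $X_j^\circ$, within distance $d$, there is a point where $|p-s^\circ|\le L^{-1/4}$. Let $X_j$ be a zero of $p$ between these two points.

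Put $\Phi(p)=\int_0^p2|1-v^2|\,dv$, so that $\Phi(1)=4/3$, $\Phi(1/2)=11/12$ and

$$(1-p^2)^2+p'^2\ge|\Phi(p)'|. \tag{S4}$$

Between each pair of points, $\Phi(p)$ varies by at least $8/3-o(1)$. If $ps^X<-1/2$ anywhere, there is an additional variation of at least $2\Phi(1/2)-o(1)$. Then (S2) gives

$$K\ge\tfrac83\sum_j\rho(X_j^\circ)+\tfrac{11}6\min\rho-C(d+\kappa)-o(1),$$

with $C$ independent of $d$. This contradicts (S3). Hence $|p+s^X|\ge1/2$, which is the claim. ∎

From now on, constants may depend on $d$.

## Balance laws

Equation (1) is equivalent to $n_t=\delta E/\delta\theta$ and $\theta_t=-\delta E/\delta n$. Let $\Theta=\theta/L$, so that $\Theta_y=p$. For a smooth function $f(y)$, the second equation gives

$$\frac d{d\tau}\int f\Theta\,dy=-\int f\eta\,dy+O\!\left((\gamma L)^{-1/2}\right). \tag{S5}$$

The main term comes from $U$. The error is $(\gamma L)^{-1/2}$ times the variation of $K$ along $\delta\psi=h\psi$, with $h=f/2n$. That variation is

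$$2\,\mathrm{Re}\int\overline{D\psi}\,(hD\psi+2h'\psi'+h''\psi)\,dx,$$

which is bounded by Lemma 1.

We also need to follow the excess atom number on one side of a wall. For this we use the spin $p$ itself to build a discontinuous test function.

Let $\zeta_j$ be a translate of a fixed smooth cutoff, equal to one for $|y-X_j^\circ|\le2d$ and to zero for $|y-X_j^\circ|\ge3d$. Call the regions in between the *flanks*. Let $\varphi$ be smooth on each reference domain and constant on each side of each wall out to distance $2d$, with jumps $[\varphi]_j$. Set

$$\beta=\tfrac12\sum_js_j[\varphi]_j\zeta_j,\qquad\alpha=\varphi-\beta s^\circ,\qquad Q_\varphi=\int\eta\,(\alpha+\beta p)\,dy .$$

Both $\alpha$ and $\beta$ are smooth, and both are constant within $2d$ of each wall. For admissible fields, Lemma 2 gives $Q_\varphi=\int\eta\,\varphi^Xdy+O(L^{-1/2})$. Here $\varphi^X=\alpha+\beta s^X$ is $\varphi$ with its jumps moved to the actual walls.

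Hamilton's equations show that $\dot Q_\varphi$ is $L$ times the variation of $E$ along $\delta\theta=\alpha+\beta p$ and $\delta n=[\beta(n-\rho)]'$. In terms of the field, this variation is

$$\delta\psi=\beta\psi'+(B/L+i\alpha)\psi,\qquad B=\frac{\beta_y(n-\rho)-\beta\rho_y}{2n}.$$

Use $D(\beta\psi')=\beta(D\psi)'+2\beta'\psi''+\beta''\psi'$, and note that $\alpha'=\varphi'-s^\circ\beta'$ away from the walls. With $\xi=\psi'-is^\circ\psi$, we obtain the exact identity

$$\begin{aligned}\dot Q_\varphi={}&\tfrac12\int\beta_y\eta^2dy+\int(2B-\beta_y)|D\psi|^2dx\\&+2\,\mathrm{Re}\int\overline{D\psi}\left[2\beta_y\xi'+\frac{\beta_{yy}}L\xi+2B'\psi'+B''\psi+2i\varphi_y\psi'+\frac{i\varphi_{yy}}L\psi\right]dx .\end{aligned} \tag{S6}$$

The function $\xi$ appears only at distance at least $2d$ from the reference walls. For admissible fields, in that region,

$$|\xi|\le|a'|+C|1-p^2|,\qquad \xi'=D\psi-is^\circ\xi .$$

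Since $B$ is a smooth function of $y$ and $a$, we also have $|B'|\le C(|a'|+1/L)$ and $|B''|\le C(|a''|+|a'|+1/L)$. By Lemma 1, every term in (S6) is therefore bounded, except the one containing $\varphi_y$.

In that term, substitute $\psi'=is^\circ\psi+\xi$ and use

$$\mathrm{Re}(\overline{D\psi}\,\psi)=aa''+a^2(1-p^2),\qquad1-p^2=-2s^\circ(p-s^\circ)-(p-s^\circ)^2. \tag{S7}$$

Integrating $aa''$ by parts and using $\|n-\rho\|\le C$ gives

$$\dot Q_\varphi=8L\int\rho\,\varphi_y\,(p-s^\circ)\,dy+O(1). \tag{S8}$$

## Derivation of the wall equations

We now prove Theorem 1. Write $(X^\circ,P^\circ)(\tau)$ for the given solution of (3), and use it as a moving reference pattern, with $d$ small enough for all of $[0,T]$.

Initially, (4) and weak lower semicontinuity of $U=\frac12\|\eta\|_y^2$ give $K\le\sum_j\sigma(X_j^\circ)+o(1)$. Since $\sigma\le8\rho/3$, both inequalities in (S3) hold strictly for large $L$. Let $T_L\le T$ be the largest time up to which the field remains admissible. We work on $[0,T_L]$.

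### Wall variables and leftover energy

Take $X_j$ from Lemma 2. Define $P_j=Q_{\varphi_j}$ with $\varphi_j=s_j\,\mathrm{sgn}(y-X_j^\circ)$, for which $\beta=\zeta_j$. The motion of the reference pattern adds $\int\eta\,\dot\zeta_j(p-s^\circ)\,dy=O(L^{-1/2})$ to (S6). By (S8), $P_j$ is uniformly Lipschitz in $\tau$.

The total $\int\eta\,dy$ is conserved and tends to zero. Hence $P_j=2s_j\int_{X_j}^1\eta\,dy+o(1)$. Defining $u_i$ and $\hat\eta$ from $(X,P)$ as in the main text, we obtain

$$\int_{I_i}\eta\,dy=\ell_iu_i+o(1). \tag{S9}$$

Let $r=\eta-\hat\eta$, and let $e=E-H(X,P)$ be the leftover energy. By (S9),

$$e=K+\tfrac12\|r\|_y^2-\sum_j\sigma(X_j)+o(1). \tag{S10}$$

We next show that $e$ controls the field away from the walls. On each side of $x=LX_j$, at a distance between $\sqrt L$ and $2\sqrt L$, Lemma 1 provides a unit interval on which $(a-\sqrt\rho)^2$ and the left integrand of (S1) have integral $O(L^{-1/2})$. On that interval $a-\sqrt\rho$, $a'$ and $p-s^X$ are uniformly $o(1)$. Call the region between the two intervals the *core* $C_j$. Its $y$-length tends to zero.

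In regime (A), the field on $C_j$ can be continued to plane waves on the whole line at an energy cost $o(1)$, by interpolating $a$ and $p$ over unit length. Hence $C_j$ contains energy at least $\sigma_\gamma-o(1)$. Its interaction energy is $\frac12\int_{C_j}r^2dy+o(1)$, because $\hat\eta$ is bounded.

In regime (B), (S2) and (S4) give

$$\int_{C_j}|D\psi|^2dx\ge\sigma(X_j)+\int_{C_j}a''^2dx-o(1).$$

In both regimes, (S10) now yields

$$\int_{\rm out}|D\psi|^2dx+\tfrac12\int_{\rm out}r^2dy\le e+o(1), \tag{S11}$$

where "out" is the complement of the cores. In regime (B), using (S2) outside the cores as well, we also get

$$\|a''\|^2+\sum_j\left|\int_{C_j}|D\psi|^2dx-\sigma(X_j)\right|\le Ce+o(1). \tag{S12}$$

Finally, apply (S1) on each flank with $m^2=\rho+u_i/\sqrt{\gamma L}$, where $u_i$ is the local value of $\hat\eta$. There $\int(a-m)^2dx\le C\int r^2dy$ and $\int(m'^2+m''^2)\,dx=O(1/L)$. With (S11), this gives

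$$\int_{\rm flanks}\left[|D\psi|^2+a'^2+a''^2+(1-p^2)^2\right]dx\le Ce+o(1). \tag{S13}$$

### Force on a wall

We evaluate (S6) for $\varphi=\varphi_j$. The terms containing $\varphi_y$ and $\varphi_{yy}$ vanish. By (S11), the first term is

$$\tfrac12(u_{j-1}^2-u_j^2)+\int(\zeta_j)_y\,\hat\eta\,r\,dy+O(e)+o(1),$$

where $O(e)$ denotes a quantity bounded by $C|e|$. All other terms containing $\beta_y$ or $\beta_{yy}$, including those from the first part of $B$, are supported on the flanks. They are $O(e)+o(1)$ by (S13).

There remains the part $\tilde B=-\zeta_j\rho_y/2n$ of $B$, which vanishes in regime (A). In regime (B) we have $\kappa\to0$, so (S11) and (S12) give

$$2\int\tilde B|D\psi|^2dx=-\frac{\rho_y(X_j)}{\rho(X_j)}\sigma(X_j)+O(e)+o(1).$$

The main term is $-\sigma_y(X_j)$. By Lemma 1, both $\tilde B'$ and $\tilde B''-\tilde B_aa''$ tend to zero in $L^2(dx)$, where $\tilde B_a=\partial\tilde B/\partial a$. By (S7), the only contribution left is

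$$2\int\tilde B_a\left[a\,a''^2+a^2(1-p^2)a''\right]dx .$$

Its first term is $O(e)+o(1)$ by (S12). Its second is $O(\|a'\|)=o(1)$ after integration by parts. Altogether,

$$\dot P_j=-\frac{\partial H}{\partial X_j}+\int(\zeta_j)_y\,\hat\eta\,r\,dy+O(e)+o(1). \tag{S14}$$

### Passage to the limit

Fix the global phase so that $\theta$ is bounded at $x=t=0$. The functions $\Theta$ are uniformly Lipschitz in $y$. By (S5), their smooth averages are uniformly Lipschitz in $\tau$, so they are equicontinuous. Hold $\Theta$ and $P$ constant after $T_L$, and pass to a subsequence along which $T_L\to T_\infty$, the functions $\Theta$ and $P$ converge uniformly, and $\eta$ converges weakly in space and time to some $\bar\eta$. We keep the same letters for the limits.

By Lemma 2, the limiting phase is continuous and equals $s_iy+c_i(\tau)$ on domain $i$. The walls converge uniformly to its corners,

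$$X_j=\tfrac12s_j(c_{j-1}-c_j).$$

On $(0,T_\infty)$, (S5) becomes $\dot\Theta=-\bar\eta$. Thus each $c_i$ is Lipschitz and $\bar\eta=-\dot c_i$ on $I_i$. Passing to the limit in (S9) gives $\dot c_i=-u_i$. This has two consequences: $\dot X_j=\partial H/\partial P_j$, and $r\to0$ weakly in space and time.

The term linear in $r$ therefore drops out of the time integral of (S14), leaving

$$\dot P_j=-\partial H/\partial X_j+O(e).$$

In the limit, $e=H(X^\circ,P^\circ)-H(X,P)$, whose first term is constant. Hence

$$\dot e=-\sum_j\dot X_j\left(\dot P_j+\partial H/\partial X_j\right)=O(e),\qquad e(0)=0 .$$

Gronwall's inequality gives $e=0$. So $(X,P)$ solves (3), and by uniqueness it equals $(X^\circ,P^\circ)$ on $[0,T_\infty]$.

It follows that at time $T_L$ we have $\|p-s^\circ\|_y\to0$. By (S10), we also have $K\le\sum_j\sigma(X_j^\circ)+o(1)$ at that time. Both inequalities in (S3) are then strict, and continuity in time forces $T_L=T$ for large $L$.

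Every subsequence has a further subsequence with these properties, so the whole sequence converges. Lemma 2 gives the first limit in (4). Inequality (S11) gives the second, since the cores have vanishing length and $\|r\|_y$ is bounded. Energy conservation gives the third. ∎

## Collapse of a domain

We prove Theorem 2. By symmetry, take $s_0=1$. Put $v=\sqrt{2W}$, which is conserved. Differentiating $\ell_0u_0=P_1/2$ and using (3) gives

$$\ell_0\dot u_0=-\tfrac14(u_1-u_0)^2\le0 .$$

The chemical potential of the first domain is therefore monotone. For $1\le m\le N$, define

$$A_m=\sum_{j\le m}s_jX_j,\qquad R_m=\tfrac12\sum_{j\le m}P_j+A_mu_0 .$$

The sums in (3) telescope, and we find

$$\dot R_m=-\tfrac14(u_m-u_0)^2+A_m\dot u_0 . \tag{S15}$$

Because $A_m$ is an alternating sum of increasing numbers in $[0,1]$, we have $|A_m|\le1$. Also $P_j/2=-s_j\int_0^{X_j}\hat\eta\,dy$. Hence $\frac12\sum_{j\le m}P_j$ is the integral of $\hat\eta$ against a function with values $0,\pm1$. It follows that $|R_m|\le v+|u_0|$.

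Since $\sum_i\ell_iu_i=0$ and $\sum_i\ell_i=1$,

$$v^2+u_0^2=\sum_m\ell_m(u_m-u_0)^2\le\sum_{m=1}^N(u_m-u_0)^2 .$$

Integrate (S15), sum over $m$, and use the monotonicity of $u_0$. This gives

$$\int_{\tau_1}^{\tau_2}(v^2+u_0^2)\,d\tau\le4N\Big[2v+|u_0(\tau_1)|+|u_0(\tau_2)|+|u_0(\tau_2)-u_0(\tau_1)|\Big].$$

By monotonicity, $u_0$ passes through any interval of values at most once. The inequality allows it to spend a time at most $24N/v$ in $[-v,v]$. For each integer $\nu\ge0$ and each sign, it spends at most $24N\,2^{-\nu}/v$ in the range $2^\nu v\le\pm u_0\le2^{\nu+1}v$. These times sum to $120N/v$, which bounds $\tau_c$.

The momenta obey $|P_j|\le2v$. The solution can therefore end only through $\min_i\ell_i\to0$. Applying Theorem 1 with $T<\tau_c$ close enough to $\tau_c$ gives the statement about the condensate. ∎

## Reflection of sound

We prove Theorem 3. Use the initial pattern as a fixed reference, with any sufficiently small $d$. The second condition in (S3) holds at all times, because $K\le E$.

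For bounded $t'$ we have $\tau=t'/\sqrt L\to0$. By (S5) and the Lipschitz bound in $y$, the function $\Theta$ changes by $o(1)$ uniformly. While the field is admissible, its walls therefore move by $o(1)$, and Lemma 2 gives $\|p-s^\circ\|_y\to0$. So the first condition in (S3) never fails either. Both $\eta$ and $q$ are bounded in $L^2$ on compact subsets of each domain, with a bound independent of the subset.

Fix a domain $I_i$. Let $f$ be smooth with compact support in $I_i$. Let $\varphi$ be smooth on $I_i$, constant near its ends, and zero outside it. Apply (S5) to $f_y$ and (S8) to $\varphi$:

$$\frac d{dt'}\int fq\,dy=\int f_y\eta\,dy+o(1),\qquad\frac{dQ_\varphi}{dt'}=8\int\rho\,\varphi_yq\,dy+o(1).$$

The functionals on the left are uniformly Lipschitz in $t'$, and $Q_\varphi=\int\varphi\eta\,dy+o(1)$. A subsequence therefore converges weakly at every time, and its limit satisfies these equations without error terms.

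By density, the limiting equations hold for all $f\in H_0^1(I_i)$ and $\varphi\in H^1(I_i)$. This is the weak form of the stated boundary problem. To see that its solution is unique, test with the Neumann eigenfunctions $\varphi$ of $-\partial_y\rho\,\partial_y$ and with $f=\rho\varphi_y$. These families are complete, and each mode obeys a closed linear equation. Hence the whole sequence converges. ∎
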